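\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Parse}{\mathrm{Parse}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\size}{\mathrm{size}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}

\title{A Simple Proof of Linear Space Regular Expression Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To parse a string $Q$ of length $n$ with a regular expression $R$ of length $m$ is to decide whether $Q$ matches $R$ and, when it does, to report which character of $R$ matches each character of $Q$. Bille and G{\o}rtz proved that $O(nm)$ time and $O(n+m)$ space suffice. We give a simpler proof of their theorem in the same comparison-based pointer machine model. Our algorithm finds where a matching path uses two chosen $\epsilon$-transitions of Thompson's automaton, deletes these transitions, and recurses on the pieces of the path. It never builds another automaton or another string, and both bounds follow directly from the fact that the pieces read disjoint parts of $Q$.
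\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings using characters and the operators concatenation, union (\texttt{|}), and star (\texttt{*}). For example, \texttt{(ab|c)*} describes the strings that can be divided into blocks \texttt{ab} and \texttt{c}. When an expression is used to extract data from a string, we need to know how the string matches. The \emph{regular expression parsing problem} therefore asks whether a string $Q$ matches an expression $R$ and, if it does, for the sequence of character occurrences of $R$ used by some match. With $R = \texttt{(ab|c)*}$ and $Q = \texttt{abcab}$, this sequence is $1,2,3,1,2$.

Write $n\geq 1$ for the length of $Q$ and $m$ for the length of $R$. Thompson's algorithm~\cite{Thompson} decides whether there is a match in $O(nm)$ time and $O(m)$ space by simulating a non-deterministic finite automaton (NFA). Keeping all state-sets of the simulation lets us trace a parse backwards, but takes $\Theta(nm)$ bits, as do direct parsing algorithms such as~\cite{DF,FC,GHNR} in the worst case. Bille and G{\o}rtz~\cite{BG} were the first to combine $O(nm)$ time with $O(n+m)$ space. Their algorithm has since been used as a subroutine for enumerating all parses~\cite{BGGGM}, and Uezato~\cite{Uezato} has adapted their recursion to find the parse prescribed by the POSIX rules, within the same bounds on a word RAM. The recursion in~\cite{BG,Uezato} contracts a subexpression, and the substrings it matches, to a fresh symbol. We show that contraction is unnecessary for the parsing problem, and that most of the proof goes away with it.

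\subsection{Results}
We give a short and self-contained proof of the main theorem of~\cite{BG}.

\begin{theorem}[Bille and G{\o}rtz]\label{thm:main}
Regular expression parsing for an expression of length $m$ and a string of length $n$ can be done in $O(nm)$ time and $O(n+m)$ space.
\end{theorem}

As in~\cite{BG}, the algorithm is deterministic, allows any alphabet, and runs on a comparison-based pointer machine. We assume only the textbook constructions of the parse tree and of Thompson's automaton. Bille and G{\o}rtz also have a separate theorem that saves a logarithmic factor in time on the word RAM, which we do not reprove.

\subsection{Techniques}
We keep the basic plan of~\cite{BG}, which in turn is inspired by Hirschberg~\cite{Hirschberg}: split the automaton at a balanced edge of the parse tree, find out where a matching path changes sides, and recurse.

In~\cite{BG}, every subproblem is again a parsing problem for a regular expression. To achieve this, the two sides receive extra $\epsilon$-transitions, the inner side is represented in the outer side by a fresh symbol, and all substrings read on the outer side are joined into one new string. The substrings are found by three simulations, followed by a labeling procedure whose cases deal with cycles of $\epsilon$-transitions. The fresh symbols make the total string length grow, which the time analysis has to absorb. Finally, the new strings take $O(n\log m)$ space, and this is reduced to $O(n)$ with position mappings and a heavy-path ordering of the recursion.

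Our subproblems only ask for a path between two given states that reads a given interval of $Q$ and stays in a given part of the original automaton. Such a part need not represent any expression, so we can split it by just deleting the at most two transitions between its sides. The path falls into pieces, and each piece is a subproblem of the same kind, whichever side it is on. Pieces that read nothing are dropped. The others read disjoint non-empty intervals of $Q$. Hence each character of $Q$ pays for a geometrically decreasing sequence of parts, giving $O(nm)$ time, and at most $n$ pieces are waiting at any moment, giving linear space.

To find the pieces we use one forward simulation, in which each reached state points to a shared list of the side changes on the path that first reached it. Cycles of $\epsilon$-transitions then need no special treatment. This device is not new. It appears as word link records in speech recognition~\cite{YRT}, and carrying positions or histories along with states is standard in submatch extraction~\cite{Laurikari,SKN}. Uezato~\cite{Uezato} likewise records only the visits to the chosen subexpression, before contracting them. Subproblems given by two states and an interval are also familiar from recursions that halve the string, see e.g.~\cite{BGGGM}. Our contribution is the observation that using such subproblems on both sides of the separator removes the need for contraction and all the machinery that supports it.

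\section{Preliminaries}

\paragraph*{Strings}
Let $Q = Q[1]\cdots Q[n]$ be a string over an alphabet $\Sigma$. For \emph{positions} $0\leq i\leq j\leq n$ we write $(i,j]$ for the interval $\{i+1,\ldots,j\}$ and $Q(i,j]$ for the substring $Q[i+1]\cdots Q[j]$. In particular, $Q(i,i]$ is the empty string $\epsilon$.

\paragraph*{Regular Expressions}
We represent $R$ by its \emph{parse tree} $T$, with root $\rho$. Each node describes a set of strings. A leaf has a label $\alpha\in\Sigma\cup\{\epsilon\}$ and describes $\{\alpha\}$. A node $x\cdot y$ or $x|y$ has two children $x$ and $y$ and describes the concatenation or union, respectively, of their sets. A node $x^*$ has one child $x$ and describes all concatenations of zero or more strings described by $x$. The string $Q$ \emph{matches} $R$ if $\rho$ describes it. The tree has $O(m)$ nodes and is built in $O(m)$ time, so from now on we may let $m$ denote its number of nodes.

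\paragraph*{Finite Automata}
An automaton is a directed graph whose vertices are called \emph{states} and whose edges are called \emph{transitions}. A \emph{character transition} has a label in $\Sigma$, and an \emph{$\epsilon$-transition} has the label $\epsilon$. Paths may repeat states and transitions, and may have length zero. A path \emph{matches} the string spelled by its labels, and its \emph{parse} is the sequence of its character transitions.

\paragraph*{Thompson NFA}
We use the following standard form of the \emph{Thompson NFA} (TNFA) $A$ of $R$~\cite{Thompson,ASU}. Every node $v$ of $T$ owns two states, $\theta_v$ and $\phi_v$, and creates the transitions below, where unlabeled arrows are $\epsilon$-transitions.
\[
\begin{array}{l@{\qquad}l}
v \text{ is a leaf labeled } \alpha: & \theta_v \xrightarrow{\alpha} \phi_v \\[2pt]
v = x\cdot y: & \theta_v\to\theta_x,\quad \phi_x\to\theta_y,\quad \phi_y\to\phi_v\\[2pt]
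v = x|y: & \theta_v\to\theta_x,\quad \phi_x\to\phi_v,\quad \theta_v\to\theta_y,\quad \phi_y\to\phi_v\\[2pt]
v = x^*: & \theta_v\to\theta_x,\quad \phi_x\to\phi_v,\quad \phi_x\to\theta_x,\quad \theta_v\to\phi_v
\end{array}
\]
The construction takes $O(m)$ time, and no state has more than two outgoing transitions. A path from $\theta_\rho$ to $\phi_\rho$ is \emph{accepting}. The string $Q$ matches $R$ if and only if some accepting path matches $Q$. The character transitions are in one-to-one correspondence with the character occurrences in $R$, and the parsing problem asks for the parse of such a path.

\paragraph*{TNFA Decomposition}
A \emph{cluster} is a non-empty connected set $C$ of nodes of $T$. Let $A[C]$ be the subgraph of $A$ induced by the states that the nodes of $C$ own. We split clusters with the usual tree separator argument, which is applied to TNFAs in~\cite{Myers,Bille,BG}.

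\begin{lemma}\label{lem:separator}
In a cluster $C$ with $k\geq 2$ nodes we can find, in $O(k)$ time, a tree edge whose removal splits $C$ into clusters $C_1$ and $C_2$ such that
\begin{itemize}
\item[(i)] $|C_1|\leq 3k/4$ and $|C_2| \leq 3k/4$, and
\item[(ii)] at most two transitions have one endpoint in $A[C_1]$ and the other in $A[C_2]$, and they are $\epsilon$-transitions.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\size(v)$ be the number of nodes of $C$ in the subtree of $v$. Compute these numbers bottom-up for all $v \in C$. Start at the topmost node of $C$ and, while the size of the current node exceeds $3k/4$, move to a child in $C$ of largest size. Such a child exists since $3k/4>1$. The walk makes at least one move. If it stops at $x$, with parent $p$, then $\size(x)\leq 3k/4$ and
\[
3k/4 < \size(p) \leq 1+2\,\size(x) \leq 3\,\size(x).
\]
So $k/4<\size(x)\leq 3k/4$, and the edge between $p$ and $x$ satisfies (i).

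A transition as in (ii) has exactly one endpoint owned by a node in the subtree of $x$. The transitions created by a node involve only its own states and those of its children, so such a transition is created by $p$. In each of the last three rows of the table, and for either child, there are just two candidates: an $\epsilon$-transition entering the subtree of the child and an $\epsilon$-transition leaving it.
\end{proof}

We call the transitions in (ii) the \emph{crossing transitions}.

\section{String Decompositions}\label{sec:decomposition}
A \emph{segment} of a cluster $C$ is a tuple $\sigma=(s,i,t,j)$ such that some path in $A[C]$ from state $s$ to state $t$ matches $Q(i,j]$. Any such path is a \emph{witness} for $\sigma$. The \emph{interval} of $\sigma$ is $(i,j]$, its \emph{length} is $|\sigma|=j-i$, and it is \emph{empty} if $i=j$. A segment takes constant space, since we do not store a witness.

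Suppose that $C$ is split into $C_1$ and $C_2$ by Lemma~\ref{lem:separator}. A \emph{string decomposition} of $\sigma$ is a sequence
\[
\sigma_1=(s_1,h_0,t_1,h_1),\quad \sigma_2=(s_2,h_1,t_2,h_2),\quad \ldots,\quad \sigma_\ell=(s_\ell,h_{\ell-1},t_\ell,h_\ell),
\]
where each $\sigma_r$ is a segment of $C_1$ or of $C_2$, where $(s_1,h_0)=(s,i)$ and $(t_\ell,h_\ell)=(t,j)$, and where $t_r\to s_{r+1}$ is a crossing transition for all $r<\ell$. The definition gives two properties.
\begin{itemize}
\item[(P1)] The intervals of $\sigma_1,\ldots,\sigma_\ell$ are disjoint, and their union is the interval of $\sigma$.
\item[(P2)] Arbitrary witnesses for $\sigma_1,\ldots,\sigma_\ell$, joined by the crossing transitions, form a witness for $\sigma$. Its parse is the concatenation of their parses, because crossing transitions are $\epsilon$-transitions.
\end{itemize}

For example, take $R=\texttt{(ab|c)*}$, $Q=\texttt{abcab}$, and $C=T$. Lemma~\ref{lem:separator} picks the edge between the union node $u$ and the concatenation node $x$, and $(\theta_\rho,0,\phi_\rho,5)$ has the string decomposition
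\[
(\theta_\rho,0,\theta_u,0),\quad (\theta_x,0,\phi_x,2),\quad (\phi_u,2,\theta_u,3),\quad (\theta_x,3,\phi_x,5),\quad (\phi_u,5,\phi_\rho,5).
\]

\subsection{Computing String Decompositions}
Let $\sigma=(s,i,t,j)$ be a non-empty segment of $C$. Consider the graph $G$ with \emph{layers} $h=i,\ldots,j$, where layer $h$ has a vertex $(p,h)$ for each state $p$ of $A[C]$. An $\epsilon$-transition of $A[C]$ from $p$ to $q$ gives an edge $(p,h)\to(q,h)$ in every layer. A character transition of $A[C]$ from $p$ to $q$ gives an edge $(p,h-1)\to(q,h)$ for every $h\in(i,j]$ such that its label is $Q[h]$. The witnesses for $\sigma$ then correspond to the paths from $(s,i)$ to $(t,j)$ in $G$. Call the copies of the crossing transitions \emph{crossing edges}. By Lemma~\ref{lem:separator}(ii), there are at most two of them per layer.

\paragraph*{Step 1: Search}
We search $G$ from $(s,i)$ one layer at a time, generating edges from $A$ as we need them. Initially only $(s,i)$ is reached. In layer $h$ we run a breadth-first search, inside the layer, from its reached vertices. If $h<j$, we then follow the edges from the reached vertices into layer $h+1$ and discard layer $h$. This is Thompson's simulation. It examines each edge at most once, and since no edge leads to an earlier layer, it reaches every vertex that is reachable from $(s,i)$.

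With each reached vertex $w$ we keep one pointer, $\Log(w)$, to the head of a linked list. The list of $(s,i)$ is empty. When any other vertex $w$ is reached for the first time, say by the edge $e$ from $w'$, we set
\[
\Log(w) := \begin{cases}
\text{a new cell containing $e$ and the pointer $\Log(w')$} & \text{if $e$ is a crossing edge,}\\
\Log(w') & \text{otherwise.}
\end{cases}
\]
A cell stores $e$ as a transition and a position. Cells are never changed, and they are kept when their layer is discarded. By induction on the order in which vertices are reached, $\Log(w)$ lists exactly the crossing edges on some path from $(s,i)$ to $w$, from last to first.

\paragraph*{Step 2: Cut}
As $\sigma$ has a witness, the search reaches $(t,j)$. Reading the list of $(t,j)$ in reverse gives the crossing edges
\[
(t_1,h_1)\to(s_2,h_1),\quad\ldots,\quad (t_{\ell-1},h_{\ell-1})\to(s_\ell,h_{\ell-1})
\]
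of some path $P$ from $(s,i)$ to $(t,j)$, where $\ell=1$ if the list is empty. Put $(s_1,h_0)=(s,i)$ and $(t_\ell,h_\ell)=(t,j)$, and return the tuples $\sigma_r=(s_r,h_{r-1},t_r,h_r)$ for $r=1,\ldots,\ell$.

Deleting the crossing edges from $P$ leaves $\ell$ subpaths, the $r$th of which leads from $(s_r,h_{r-1})$ to $(t_r,h_r)$. The corresponding path in $A[C]$ has no crossing transition, so it lies entirely in $A[C_1]$ or entirely in $A[C_2]$. Thus $\sigma_r$ is a segment of $C_1$ or of $C_2$, and we have returned a string decomposition.

\medskip

There are $|\sigma|+1\leq 2|\sigma|$ layers, and each takes $O(|C|)$ time. We store two layers at a time and create at most one cell per crossing edge, hence at most $4|\sigma|$ cells. Step~2 is linear in the number of cells. This proves the following.

\begin{lemma}\label{lem:decomposition}
Let $C$ be a cluster split as in Lemma~\ref{lem:separator}. A string decomposition of a non-empty segment $\sigma$ of $C$ can be found in $O(|C|\cdot|\sigma|)$ time and $O(|C|+|\sigma|)$ space.
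\end{lemma}

\section{Computing Parses}
The following procedure takes a cluster $C$ and a non-empty segment $\sigma$ of $C$, and outputs the parse of a witness for $\sigma$ from left to right.

\paragraph*{Algorithm $\Parse(C,\sigma)$}
If $|C|=1$, output the character transition of $A[C]$ exactly $|\sigma|$ times. Otherwise do the following.

\subparagraph*{Step 1: Decompose} Split $C$ into $C_1$ and $C_2$ by Lemma~\ref{lem:separator}, and find a string decomposition of $\sigma$ by Lemma~\ref{lem:decomposition}. Keep the list of its non-empty segments and release the remaining working memory.

\subparagraph*{Step 2: Recurse} For each segment $\sigma_r$ in the list, in order, call $\Parse(C',\sigma_r)$, where $C'\in\{C_1,C_2\}$ is the cluster of $\sigma_r$.

\medskip

We prove correctness by induction on $|C|$. If $|C|=1$, then $A[C]$ has at most one character transition. A witness for $\sigma$ reads $|\sigma|\geq 1$ characters, so this transition exists and the parse consists of $|\sigma|$ copies of it. If $|C|>1$, each recursive call outputs the parse of a witness for its segment, and the dropped segments have witnesses with empty parses. By (P2), the combined output is the parse of a witness for $\sigma$.

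\subsection{Analysis}

\paragraph*{Representation}
All calls share one copy of $T$, $A$, and $Q$. A call flags its separator edge in $T$ before Step~2 and clears the flag when it returns. The cluster of a call on $(s,i,t,j)$ is therefore the set of nodes connected by unflagged edges to the owner of $s$, so clusters need not be stored or passed as arguments. The call traverses its cluster in $O(|C|)$ time and marks its states, which lets the search ignore transitions that leave $A[C]$. The two current layers are kept in fields of the states. Marks and fields are cleared before Step~2.

We store $Q$ as a linked list and positions as pointers into it, since positions are only copied, advanced by one, and tested for equality. Characters are only tested for equality. The sole use of arithmetic is to add and compare sizes in Lemma~\ref{lem:separator}.\footnote{Even this can be avoided. To choose the larger child, traverse the two subtrees within $C$ in lockstep until one is exhausted, and charge the cost to that subtree, which the walk leaves behind. To know when to stop, start with a list of $k$ cells and delete four cells for each node left behind, until none remain.} The algorithm thus runs on a comparison-based pointer machine.

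\paragraph*{Time}
Apart from its recursive calls, $\Parse(C,\sigma)$ takes $O(|C|\cdot|\sigma|)$ time by Lemmas~\ref{lem:separator} and~\ref{lem:decomposition}. At recursion depth $d$, every cluster has at most $(3/4)^d m$ nodes by Lemma~\ref{lem:separator}(i), and the segments have total length at most $n$ by (P1). The total time is therefore
\[
O\Big(\sum_{d\geq 0} (3/4)^d\, m\cdot n\Big) = O(nm).
\]

\paragraph*{Space}
Only one call executes Step~1 at a time, and it uses $O(n+m)$ space. Each of the $O(\log m)$ other calls on the stack stores a constant number of pointers and its \emph{waiting} segments, those on which it has not yet recursed. By (P1), the intervals of the waiting segments of a call are disjoint from each other and from the interval of its current recursive call, and the latter contains the intervals of all waiting segments deeper in the stack. So the waiting segments of all calls have pairwise disjoint non-empty intervals, and there are at most $n$ of them. Including the input and the output, the space is $O(n+m)$. We have shown the following.

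\begin{theorem}\label{thm:segment}
For any non-empty segment $\sigma$ of $T$, the call $\Parse(T,\sigma)$ outputs the parse of a witness for $\sigma$ in $O(nm)$ time and $O(n+m)$ space.
\end{theorem}

To parse $Q$ with $R$, build $T$ and $A$, and decide whether $Q$ matches $R$ in $O(nm)$ time and $O(m)$ additional space by Thompson's simulation, that is, the search of Section~\ref{sec:decomposition} without the lists. If it does, then $(\theta_\rho,0,\phi_\rho,n)$ is a segment of $T$ whose witnesses are the accepting paths matching $Q$. Applying Theorem~\ref{thm:segment} to this segment proves Theorem~\ref{thm:main}.

\begin{thebibliography}{10}

\bibitem{ASU}
A.~V. Aho, R.~Sethi, and J.~D. Ullman.
\newblock {\em Compilers: Principles, Techniques, and Tools}.
\newblock Addison-Wesley, 1986.

\bibitem{Bille}
P.~Bille.
\newblock New algorithms for regular expression matching.
\newblock In {\em Proc. 33rd ICALP}, pages 643--654, 2006.

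\bibitem{BGGGM}
P.~Bille, P.~Gawrychowski, A.~G{\'o}rkiewicz, I.~L. G{\o}rtz, and P.~Marciniak.
\newblock Trade-offs for enumerating regular expression parsings.
\newblock arXiv:2612.22092, 2026.

\bibitem{BG}
P.~Bille and I.~L. G{\o}rtz.
\newblock From regular expression matching to parsing.
\newblock {\em Acta Informatica}, 59:709--724, 2022.
\newblock Also in {\em Proc. 44th MFCS}, pages 71:1--71:14, 2019, and arXiv:1804.02906.

\bibitem{DF}
D.~Dub{\'e} and M.~Feeley.
\newblock Efficiently building a parse tree from a regular expression.
\newblock {\em Acta Informatica}, 37(2):121--144, 2000.

\bibitem{FC}
A.~Frisch and L.~Cardelli.
\newblock Greedy regular expression matching.
\newblock In {\em Proc. 31st ICALP}, pages 618--629, 2004.

\bibitem{GHNR}
N.~B.~B. Grathwohl, F.~Henglein, L.~Nielsen, and U.~T. Rasmussen.
\newblock Two-pass greedy regular expression parsing.
\newblock In {\em Proc. 18th CIAA}, 2013.

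\bibitem{Hirschberg}
D.~S. Hirschberg.
\newblock A linear space algorithm for computing maximal common subsequences.
\newblock {\em Commun. ACM}, 18(6):341--343, 1975.

\bibitem{Laurikari}
V.~Laurikari.
\newblock {NFAs} with tagged transitions, their conversion to deterministic automata and application to regular expressions.
\newblock In {\em Proc. 7th SPIRE}, pages 181--187, 2000.

\bibitem{Myers}
E.~W. Myers.
\newblock A four {R}ussians algorithm for regular expression pattern matching.
\newblock {\em J. ACM}, 39(2):430--448, 1992.

\bibitem{SKN}
N.~Schwarz, A.~Karper, and O.~Nierstrasz.
\newblock Efficiently extracting full parse trees using regular expressions with capture groups.
\newblock {\em PeerJ PrePrints}, 3:e1248v1, 2015.

\bibitem{Thompson}
K.~Thompson.
\newblock Regular expression search algorithm.
\newblock {\em Commun. ACM}, 11(6):419--422, 1968.

\bibitem{Uezato}
Y.~Uezato.
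\newblock Product-linear {POSIX} parsing.
\newblock arXiv:2611.34904, 2026.

\bibitem{YRT}
S.~J. Young, N.~H. Russell, and J.~H.~S. Thornton.
\newblock Token passing: a simple conceptual model for connected speech recognition systems.
\newblock Technical report, Cambridge University Engineering Department, 1989.

\end{thebibliography}

\end{document}
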